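# Learning minimal one-counter automata with polynomially many queries: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Penelle and Sreejith stated the following theorem. For a deterministic real-time one-counter automaton with $n$ states, a minimal counter-synchronous equivalent can be learnt with $n^5+1$ SAT queries, $n^5+1$ minimal synchronous-equivalence queries, and polynomially many membership and counter value queries. We give a short proof whose only external ingredient is the Cook–Levin theorem. It also improves the bounds, to $n$ SAT queries and fewer than $4n^4$ equivalence queries. The learner first learns the target on all short words without regard to size, and then has the solver compress the result.

## 1. Introduction

### The setting

We use the model of [1]. A *deterministic real-time one-counter automaton* (DROCA) is a tuple $A=(Q,\Sigma,q_0,\delta_0,\delta_1,F)$ with total transition functions

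$$\delta_0:Q\times\Sigma\to Q\times\{0,1\},\qquad \delta_1:Q\times\Sigma\to Q\times\{-1,0,1\}.$$

Its size is $|A|=|Q|$. It starts in the configuration $(q_0,0)$. On a letter $a$ it moves from $(p,k)$ to $(q,k+d)$, where $(q,d)=\delta_{\operatorname{sgn}k}(p,a)$.

Suppose that the word $w$ leads to $(q,k)$. We put $c_A(w)=k$, and we put $A(w)=1$ if $q\in F$ and $A(w)=0$ otherwise. The *behaviour* of $A$ is the function

$$f_A(w)=(A(w),\,c_A(w)).$$

Two DROCAs $A$ and $B$ *agree on $w$* if $f_A(w)=f_B(w)$. In the terminology of [1], $f_A=f_B$ means that they are equivalent and counter-synchronous.

The learner knows only $\Sigma$. It may ask three kinds of query about a hidden target $A$.

- A *membership query* on $w$ returns $A(w)$.
- A *counter value query* on $w$ returns $c_A(w)$.
- A *minimal synchronous-equivalence query* $\mathrm{MSQ}(B)$, for any DROCA $B$, returns "yes" if $f_B=f_A$. Otherwise it returns a shortest word on which $A$ and $B$ disagree, with ties broken arbitrarily.

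The learner may also query a SAT solver, which returns an arbitrary satisfying assignment or reports that there is none.

**Theorem 1.** *There is a deterministic learner with the following property. Let $A$ be the target, and let $n\le |A|$ be the least size of a DROCA with behaviour $f_A$. The learner outputs an $n$-state DROCA with behaviour $f_A$. It uses*

- *$n$ SAT queries,*
- *at most $4n^4-6n^3+4n^2\le |A|^5+1$ minimal synchronous-equivalence queries, and*
- *time polynomial in $n$ and $|\Sigma|$ apart from the work of the oracles, hence polynomially many membership and counter value queries.*

### Previous results

The learners of Fahmy and Roos [2], Neider and Löding [3], and Bruyère, Pérez and Staquet [4] have worst-case query bounds exponential in the number of states.

The best previous result is the main theorem of Mathew, Penelle and Sreejith [1]. It is Theorem 1 with $|A|^5+1$ as the bound on both SAT queries and equivalence queries. Their algorithm, MinOCA, and its analysis have four parts:

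1. observation tables that are closed and consistent up to a given counter value;
2. an encoding of a table as a minimum separating DFA problem over an enlarged alphabet, and a decoding of the solution;
3. a progress argument using partial behaviour graphs;
4. a bound on counterexamples, taken from work on shortest paths in one-counter systems [5].

I know of no other proof. The later polynomial-time learner of [6] need not return a minimal or counter-synchronous automaton. The state-merging procedure of [7] does not guarantee minimality either.

### What is new

The proof below replaces those four parts by two short lemmas.

- **Lemma 2** shows that DROCAs with at most $n$ states and different behaviours disagree on a word of length less than $4n^3$. The bound in [1] is $2n^5$.
- **Lemma 3** lets us learn the behaviour on short words without the solver. The learner keeps a single set of suffixes, and every short counterexample refines a partition of the target's states.

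The main simplification is that the solver plays no part in the progress argument. This also avoids a gap in [1]: Section 5 shows that MinOCA can make exponentially many queries if its solver breaks ties unfavourably. That section is not needed for Theorem 1.

Unlike MinOCA, our learner submits some hypotheses that are larger than the target, though of polynomial size. Both the query model and the theorem of [1] allow this. We do not treat the separate corollary of [1] on visibly one-counter automata.

### Ideas used

Lemma 2 adapts the linear-algebra cutting argument that [1], following [8], uses for *visibly* one-counter automata. We observe that it applies to all DROCAs once each letter is labelled with its zero test and counter update.

Lemma 3 is a variant of Angluin's $L^*$ [9]. It uses the counterexample analysis of Rivest and Schapire [10] and the suffix rule of Maler and Pnueli [11]. Learning a bounded part of the behaviour first is done in [3, 4, 6]. Learning first and minimising afterwards is done for separating DFAs in [12].

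## 2. Short words determine the behaviour

Put
$$\ell_n=(2n-1)(2n^2+1).$$

**Lemma 2.** *If two DROCAs $A$ and $B$, each with at most $n$ states, agree on all words of length at most $\ell_n$, then $f_A=f_B$.*

*Proof.* Suppose $f_A\ne f_B$, and let $w$ be a shortest word on which they disagree. We show that $|w|\le\ell_n$.

A *step* is a triple $(a,s,d)\in\Sigma\times\{0,1\}\times\{-1,0,1\}$, consisting of a letter, a test and an update. In a sequence of steps, the *level* at a position is the sum of the updates before it. The sequence is a *trace* if all levels are nonnegative and the test of each step is the sign of the level at which that step starts. Every run from the initial configuration has a trace, which is determined by the input word and the counter values of its prefixes. Let $\tau$ be the trace of $A$ on $w$.

We index real vectors and matrices by the disjoint union of the two state sets, and write $\mathbf e_p$ for the unit row vectors. Define:

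- $\mu(a,s,d)$ is the 0/1 matrix with a 1 at $(p,q)$ exactly when $\delta_s(p,a)=(q,d)$ in the automaton containing $p$. We extend $\mu$ multiplicatively to sequences of steps.
- $\alpha$ is the row vector with $+1$ at the initial state of $A$, $-1$ at the initial state of $B$, and 0 elsewhere.
- $\beta$ is the 0/1 column vector marking the states whose acceptance bit equals $A(w)$.

Let $x$ be a trace. If the run of $A$ on the letters of $x$ has trace $x$ and ends in state $p$, then $A$ contributes $\mathbf e_p$ to $\alpha\mu(x)$. Otherwise it contributes 0. In the same way, $B$ contributes either some $-\mathbf e_q$ or 0.

If $|x|<|\tau|$, then by the minimality of $w$ either neither automaton contributes, or both do and $p,q$ have the same acceptance bit. On $w$ itself, $B$ cannot have both the trace $\tau$ and the acceptance bit $A(w)$. Therefore

$$\alpha\mu(\tau)\beta=1,\qquad \alpha\mu(x)\beta=0\quad\text{for every trace $x$ shorter than $\tau$.}\tag{1}$$

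*Claim 1: the highest level $h$ of $\tau$ is at most $2n^2$.*

Fix a position of level $h$. For $1\le i\le h$, write $\tau=x_iy_iz_i$, where $y_i$ is the longest factor around that position along which the level stays at least $i$. Then $y_i$ starts at level $i$, and it ends at level $i$ unless $z_i$ is empty.

Let $j>i$. Then $y_j$ is a proper factor of $y_i$, so $x_iy_jz_i$ is shorter than $\tau$. It is also a trace. Indeed, $y_j$ now runs $j-i$ levels lower, but still at positive levels, so its tests remain correct. If $z_i$ is nonempty, then so is $z_j$, so $y_j$ has total update 0 and $z_i$ starts at level $i$ as before.

By (1), the linear form $Y\mapsto\alpha\mu(x_i)\,Y\mu(z_i)\beta$ is 1 at $\mu(y_i)$ and 0 at $\mu(y_j)$ for all $j>i$. Hence $\mu(y_1),\dots,\mu(y_h)$ are linearly independent. They are block diagonal, with two blocks of order at most $n$, so $h\le 2n^2$.

*Claim 2: at most $2n-1$ proper prefixes of $\tau$ end at any one level.*

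Let $u_1,\dots,u_r$ be these prefixes in order of increasing length, and write $\tau=u_iv_i$. For $j<i$, the sequence $u_jv_i$ is a trace shorter than $\tau$. By (1), the linear form $\rho\mapsto\rho\,\mu(v_i)\beta$ is 1 at $\alpha\mu(u_i)$ and 0 at $\alpha\mu(u_j)$ for all $j<i$. Hence the vectors $\alpha\mu(u_i)$ are linearly independent.

Both automata contribute to each of these vectors, so each has the form $\mathbf e_p-\mathbf e_q$. The vectors with coordinate sum 0 form a space of dimension at most $2n-1$, so $r\le 2n-1$.

Finally, $\tau$ has $|w|$ proper prefixes, counting the empty one, and each ends at one of the levels $0,\dots,h$. Thus $|w|\le(2n-1)(2n^2+1)$. ∎

## 3. Learning the short words

Fix the target $A$, with state set $Q$, and write $f=f_A$ and $c=c_A$. One membership query and one counter value query together evaluate $f$ on a word.

Let $E$ be a finite set of words containing the empty word $\varepsilon$. Call two words $u,v$ *alike* if $f(ue)=f(ve)$ for all $e\in E$. In particular, alike words have the same counter value.

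Let $R_0=\{\varepsilon\}$. Obtain $R_{t+1}$ from $R_t\Sigma$ by keeping one representative of each class of alike words, say the lexicographically first. The words in $R_t$ have length $t$, so they have counter value at most $t$. Words leading to the same configuration of $A$ are alike. Hence

$$|R_t|\le|Q|\,(t+1).\tag{2}$$

The *draft* $D=D(E,\ell)$ is the following DROCA.

- Its states are the words in $R_0\cup\dots\cup R_\ell$. The initial state is $\varepsilon$, and $u$ is accepting exactly when $A(u)=1$.
- For $u\in R_t$ with $t<\ell$, the transition from $u$ on letter $a$ and test $\operatorname{sgn}c(u)$ goes to the representative of $ua$ in $R_{t+1}$, with update $c(ua)-c(u)$. This update is legal, because $A$ makes it under the same test.
- All other transitions are loops with update 0.

By induction on length, a word $z$ with $|z|\le\ell$ leads $D$ to a configuration $(u,c(u))$ with $u\in R_{|z|}$. For this $u$ we have

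$$f_D(z)=f(u).\tag{3}$$

To measure progress, define a partition $\Pi_k$ of $Q$ for each $k\ge0$. States $p$ and $q$ lie in the same block if, for every $e\in E$, the runs of $A$ on $e$ from $(p,k)$ and from $(q,k)$ end with the same acceptance bit and the same counter value. Enlarging $E$ can only refine these partitions. They are used only in the analysis.

**Lemma 3.** *Suppose $D(E,\ell)$ and $A$ disagree on a word $z$ with $|z|\le\ell$. Then adding all suffixes of $z$ to $E$ strictly refines at least one of $\Pi_0,\dots,\Pi_\ell$.*

*Proof.* Write $z=a_1\cdots a_r$. Let $u_i$ be the state of $D$ after $i$ letters, and let $e_i=a_{i+1}\cdots a_r$. By (3),

$$f(u_0e_0)=f(z)\ne f_D(z)=f(u_re_r).$$

So $f(u_{i-1}e_{i-1})\neq f(u_ie_i)$ for some $i$ with $1\le i\le r$. That is,

$$f(u_{i-1}a_i\,e_i)\ne f(u_i\,e_i).$$

By construction, $u_{i-1}a_i$ and $u_i$ are alike and have length $i$. They therefore lead $A$ to configurations $(p,k)$ and $(q,k)$ with the same $k\le\ell$, and with $p,q$ in the same block of $\Pi_k$. Adding $e_i$ to $E$ separates $p$ from $q$. ∎

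## 4. Proof of Theorem 1

**The learner.** Start with $E=\{\varepsilon\}$. For $m=1,2,3,\dots$, perform the following phase.

1. While $\mathrm{MSQ}(D(E,\ell_m))$ returns a word of length at most $\ell_m$, add all suffixes of that word to $E$. Let $D$ be the last draft.
2. Ask the SAT solver for an $m$-state DROCA $H$ that agrees with $D$ on all words of length at most $\ell_m$.
3. If there is such an $H$ and $\mathrm{MSQ}(H)$ returns "yes", output $H$ and stop.

**Step 2 is one SAT query.** Given $H$, we can test the condition by a breadth-first search to depth $\ell_m$ through pairs of configurations of $H$ and $D$. At most $m|D|(\ell_m+1)^2$ pairs occur, so the test takes polynomial time. The Cook–Levin theorem [13] converts a polynomial-time test of polynomial-size witnesses, in polynomial time, into a formula that is satisfiable exactly when a witness exists. A witness, here $H$, can be read off any satisfying assignment.

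**Correctness.** The answers that the teacher may give depend only on $f_A$. So we may assume that $A$ has $n$ states.

By Lemma 3, step 1 terminates in every phase. When it does, the teacher has said "yes" or has returned a shortest counterexample that is longer than $\ell_m$. In both cases $D$ agrees with $A$ on all words of length at most $\ell_m$.

By the minimality of $n$, no phase $m<n$ produces an output. In phase $n$, the target $A$ itself satisfies the condition of step 2, so the solver returns some $H$. This $H$ has $n$ states and agrees with $A$ on all words of length at most $\ell_n$. By Lemma 2, $f_H=f_A$. The learner therefore outputs $H$, having made $n$ SAT queries.

**Equivalence queries.** A partition of an $n$-element set can be strictly refined at most $n-1$ times. The set $E$ is never reset, and $\ell_m\le\ell_n$ in every phase. By Lemma 3, $E$ is therefore enlarged at most $(n-1)(\ell_n+1)$ times in the whole run. Each phase makes at most two other equivalence queries. The total is at most

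$$(n-1)(\ell_n+1)+2n=4n^4-6n^3+4n^2.$$

For $n=1,2,3$ this equals $2,32,198$, and for $n\ge4$ it is less than $4n^4\le n^5$. In every case it is at most $n^5+1$.

**Time and the other queries.** Each enlargement adds at most $\ell_n$ words to $E$, each of length at most $\ell_n$. So $E$ has polynomial size. By (2), each draft has at most $n(\ell_n+1)^2$ states. Building it takes $O(|\Sigma||E|)$ evaluations of $f$ per state, on words of length at most $2\ell_n$, and comparisons of the results. At most one draft is built per equivalence query. Hence the running time is polynomial in $n$ and $|\Sigma|$. ∎

## 5. Why the solver is given a draft rather than a sample

Step 2 constrains $H$ on all short words. MinOCA instead constrains its hypothesis only on the words in its observation table, and it allows any procedure that finds a minimum separating DFA for them. Its analysis relies on the claim, proved in sketch form, that every counterexample creates a new distinct row in the table.

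However, a counterexample may refute only an arbitrary choice made by the solver. The following example shows that the polynomial bound can then fail.

**Proposition 4.** *For every $n\ge3$ there is an $n$-state target over three letters on which MinOCA, for some choice among minimum separating DFAs, makes at least $2^{n-2}$ membership queries.*

*Proof.* Let $\Sigma=\{a,b,\#\}$. The target $A$ has states $0,\dots,n-1$. State 0 is initial and is the only accepting state.

- At counter zero, $a$ and $b$ send $i$ to $i+1 \bmod n$ with update 0, and $\#$ sends every state to 1 with update $+1$.
- At a positive counter, every letter sends every state to 1 with update 0.

The words $\varepsilon,a,\dots,a^{n-1}$ all have counter value 0 and have pairwise different sets of accepted continuations. So every DROCA with behaviour $f_A$ has at least $n$ states.

For $v=v_2\cdots v_{n-1}\in\{a,b\}^{n-2}$, obtain $H_v$ from $A$ by redirecting some transitions and keeping all updates. At counter zero, $\#$ now leads to state 2. At a positive counter, $v_i$ now sends $i$ to $i+1\bmod n$, for $2\le i\le n-1$.

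Then $H_v$ has $n$ states and disagrees with $A$ exactly on $\{a,b\}^*\#v$. These $2^{n-2}$ sets are pairwise disjoint. So, while the table contains fewer than $2^{n-2}$ words, some $H_v$ agrees with $A$ on all of them.

MinOCA's DFA sample consists of table words, with each letter marked by its zero test, together with words that end in an extra letter recording a vector of counter updates. Words of the second kind are labelled negative only when two different vectors occur under the same zero test. This never happens for $A$. Hence the state graph of $H_v$, with all extra letters leading to state 0, is an $n$-state separating DFA.

If the minimum size of a separating DFA is less than $n$, the hypothesis is too small to be correct. Otherwise the solver may return the DFA of $H_v$. Whatever updates are then attached to it, the hypothesis is wrong: if its counter values are right, it accepts $\#v$. So MinOCA cannot stop until it has queried at least $2^{n-2}$ words. ∎

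This is a worst-case statement about tie-breaking, and it says nothing about the particular solver used in the experiments of [1]. The main theorem of [1] is true as stated, by Theorem 1.

## References

[1] P. Mathew, V. Penelle, A. V. Sreejith. Learning real-time one-counter automata using polynomially many queries. TACAS 2025. arXiv:2411.08815.

[2] A. F. Fahmy, R. S. Roos. Efficient learning of real time one-counter automata. ALT 1995.

[3] D. Neider, C. Löding. Learning visibly one-counter automata in polynomial time. Technical report, RWTH Aachen, 2010.

[4] V. Bruyère, G. A. Pérez, G. Staquet. Learning realtime one-counter automata. TACAS 2022. arXiv:2110.09434.

[5] D. Chistikov, W. Czerwiński, P. Hofman, M. Pilipczuk, M. Wehar. Shortest paths in one-counter systems. arXiv:1510.05460.

[6] P. Mathew, V. Penelle, A. V. Sreejith. Learning deterministic one-counter automata in polynomial time. LICS 2025. arXiv:2503.04525.

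[7] S. Guha, A. Majumdar, P. Mathew, A. V. Sreejith. Scalable learning of one-counter automata via state-merging algorithms. FSTTCS 2025. arXiv:2509.05762.

[8] P. Mathew, V. Penelle, P. Saivasan, A. V. Sreejith. Weighted one-deterministic-counter automata. arXiv:2301.13456.

[9] D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75 (1987), 87–106.

[10] R. L. Rivest, R. E. Schapire. Inference of finite automata using homing sequences. *Information and Computation* 103 (1993), 299–347.

[11] O. Maler, A. Pnueli. On the learnability of infinitary regular sets. *Information and Computation* 118 (1995), 316–326.

[12] Y.-F. Chen, A. Farzan, E. M. Clarke, Y.-K. Tsay, B.-Y. Wang. Learning minimal separating DFA's for compositional verification. TACAS 2009.

[13] S. A. Cook. The complexity of theorem-proving procedures. STOC 1971. L. A. Levin. Universal sequential search problems. *Problems of Information Transmission* 9 (1973).
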